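\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\dd{\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the precise upper deviation estimates\\
for the maximum of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Luo's theorem on the precise upper large deviations of
the maximum $M_n$ of a branching random walk, under the original assumptions.
The proof uses only first moments. Its main point is that the normalized
exponential moments of $M_n$ form a non-increasing sequence, whose limit is the
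constant in the theorem and whose decrements bound the principal error term.
The same estimates give the convergence of the conditioned extremal process.
\end{abstract}

\section{Introduction}
A branching random walk on $\R$ starts from a single particle at the origin. In
each generation, every particle is replaced by its children, whose displacements
from the parent form an independent copy of a fixed point process. The number of
children may be zero or infinite, and may depend on the displacements. We write
$|u|$ and $V(u)$ for the generation and the position of a particle $u$, and set
\[Z_n:=\sum_{|u|=n}\delta_{V(u)},\qquad M_n:=\max_{|u|=n}V(u),\]
with $M_n=-\infty$ when generation $n$ is empty.

The linear speed of $M_n$ was found by Hammersley \cite{hammersley}, Kingman
\cite{kingman} and Biggins \cite{biggins}, and its limit law after centering by
A\"id\'ekon \cite{aidekon}; see \cite{shi} for an account. We are concerned with
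the probability that $M_n$ travels at a larger speed. Gantert and H\"ofelsauer
\cite{gantert} computed its exponential rate. Sharp estimates go back to Chauvin
and Rouault \cite{chauvin} for branching Brownian motion. In discrete time,
Rouault \cite{rouault} and Bertoin and Rouault \cite{bertoin} treated the
probability of finding a particle in a bounded window, and Buraczewski and
Ma\'slanka \cite{buraczewski} treated first passage times. Luo \cite{luo}
obtained the sharp estimate for $M_n$ under a variance condition and an
$L\log L$ condition, and Chataignier and Luo \cite{chataignier} have since
studied moderate deviations. Our purpose is to give a simpler proof of the
theorem of \cite{luo}.

Throughout, $\bP(Z_1(\R)=0)<1$. Fix $\theta>0$ and put
\[\psi(\theta):=\log\E\sum_{|u|=1}e^{\theta V(u)},\qquad
\psi'(\theta):=\E\sum_{|u|=1}V(u)e^{\theta V(u)-\psi(\theta)}.\]
The assumptions are those of \cite{luo}. The first says that branching occurs:
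\begin{equation}\label{as0}
\bP(Z_1(\R)\geq2)>0.
\end{equation}
The next three, in which $\psi'(\theta)$ is understood to be well defined and
finite, are
\begin{gather}
\psi(\theta)<\infty\quad\text{and}\quad\theta\psi'(\theta)>\psi(\theta),
\label{as1}\\
\sigma^2:=\E\sum_{|u|=1}(V(u)-\psi'(\theta))^2e^{\theta V(u)-\psi(\theta)}
\in(0,\infty),\label{as2}\\
\E(W\log_+W)<\infty,\quad\text{where }
W:=\sum_{|u|=1}e^{\theta V(u)-\psi(\theta)}.\label{as3}
\end{gather}
The last is the non-lattice condition
\begin{equation}\label{as4}
\bP(V(u)\in a+b\Z\text{ for all }|u|=1)<1\quad\text{for all }a,b\in\R.
\end{equation}

\begin{theorem}[{Luo \cite[Theorem 1.2]{luo}}]\label{thmax}
Assume \eqref{as0}--\eqref{as4}. The sequence
$c_n:=\E(e^{\theta M_n-n\psi(\theta)})$ is non-increasing, and its limit
$C(\theta)$ belongs to $(0,1)$. For every positive sequence $a_n=O(\sqrt n)$,
\begin{equation}\label{uniform}
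\lim_{n\to\infty}\sup_{|y|\leq a_n}\left|\sqrt n\,e^{\frac{y^2}{2\sigma^2n}}
e^{\theta y}e^{n(\theta\psi'(\theta)-\psi(\theta))}
\bP(M_n\geq n\psi'(\theta)+y)-\frac{C(\theta)}{\sqrt{2\pi}\sigma\theta}\right|=0.
\end{equation}
In particular,
$\bP(M_n\geq n\psi'(\theta))/\E(Z_n([n\psi'(\theta),\infty)))\to C(\theta)$.
\end{theorem}

\begin{remark}
In \cite{luo} the constant is defined by the formula \eqref{explicit} below; we
check in Section \ref{sec:constant} that the two definitions agree. We quote the
arXiv version of \cite{luo}. There the factor $e^{-\psi(\theta)}$ is missing from
the display defining $\sigma^2$, but the quantity used in the proof is the
variance \eqref{as2}.
\end{remark}

The second result concerns the extremal process
$\cE_n:=\sum_{|u|=n}\delta_{V(u)-M_n}$. Point measures carry the vague topology.

\begin{theorem}[{Luo \cite[Theorem 1.3]{luo}}]\label{thext}
Assume \eqref{as1}--\eqref{as4}. Under
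$\bP(\,\cdot\mid M_n\geq n\psi'(\theta))$, the pair $(\cE_n,M_n-n\psi'(\theta))$
converges in law to a pair $(D(\theta),\mathbf e)$ of independent variables,
where $D(\theta)$ is a point process and $\mathbf e$ is exponential with
parameter $\theta$.
\end{theorem}

The proof in \cite{luo} follows the ancestral line of the rightmost particle
backwards under a size-biased law. Its longest step \cite[Lemma 3.3]{luo} shows
that distant relatives of this particle are negligible even though the endpoint
of the line is prescribed. This takes a union bound over the branching time,
several truncations, and Nagaev's inequality in three ranges of times.

We replace that step by monotonicity. Count the particles of generation $n-k$
that have a descendant in $[x,\infty)$ at time $n$. As $k$ goes from $0$ to $n$,
the mean of this count decreases from $\E(Z_n([x,\infty)))$ to $\bP(M_n\geq x)$.
For fixed $k$, the local limit theorem gives the desired asymptotics with $c_k$ in
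place of $C(\theta)$. The relative loss between $k$ and $n/2$ is at most a
constant times $c_k-C(\theta)$, which is small simply because $(c_k)$ converges.
The loss between $n/2$ and $n$ is negligible by the law of large numbers. The
only outside results needed are the many-to-one formula, the law of large numbers
and Stone's local limit theorem, all of which are also used in \cite{luo}.

Several ingredients have a history. Counting ancestors in generation $n-k$ is a
device of Bramson, Ding and Zeitouni \cite{bdz}, also used in
\cite{chataignier}; both papers combine it with a barrier and a second moment
estimate. The monotonicity of $(c_n)$ is the spatial analogue of that of
$\bP(Y_n>0)/\E(Y_n)$ for a Galton--Watson process $(Y_n)$ \cite{heathcote}.
Measuring an error by the mean difference between a sum and a maximum is familiar
from implicit renewal theory \cite{goldie,jelenkovic}. Lemma \ref{lem:lower} is a
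one-sided Feynman--Kac formula in the spirit of \cite{chauvin,rouault}, and the
series \eqref{R} is of the kind used by Lyons \cite{lyons}.

Section \ref{sec:walk} collects the facts we need about random walks. Section
\ref{sec:limit} contains the main estimate. In Section \ref{sec:proofs} we deduce
Theorem \ref{thmax}, identify the constant, and prove Theorem \ref{thext}.

\section{The associated random walk}\label{sec:walk}
From now on we assume \eqref{as1}--\eqref{as4}.

\subsection{Normalization and the many-to-one formula}\label{sec:norm}
Replace $V(u)$ by $\theta V(u)-|u|\psi(\theta)$. This leaves $W$ and $c_n$
unchanged, and multiplies $y$, $\sigma$ and the atoms of $\cE_n$ by $\theta$. It
is therefore enough to prove both theorems when
\[\theta=1,\qquad\psi(1)=0,\qquad m:=\psi'(1)>0,\]
and we work in this setting. Since $\E\sum_{|u|=n}e^{V(u)}=1$, the maximum $M_n$
is almost surely attained, by finitely many particles, whenever generation $n$ is
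not empty. In sums and expectations, a term involving a maximum equal to
$-\infty$ is read as $0$.

Let $(\xi_i,A_i,B_i)_{i\geq1}$ be i.i.d., with law given by
\begin{equation}\label{step}
\E(g(\xi_1,A_1,B_1))=\E\sum_{|u|=1}e^{V(u)}g(V(u),W,Z_1-\delta_{V(u)})
\end{equation}
for measurable $g\geq0$. The point measures $B_i$ will appear only in Section
\ref{sec:constant}. The random walk $S_n:=\xi_1+\dots+\xi_n$ has steps of mean
$m$ and variance $\sigma^2$, and by \eqref{as4} their law is not carried by any
set $a+b\Z$. The many-to-one formula \cite[Theorem 1.1]{shi}, which follows from
\eqref{step} by induction, states that for measurable $g\geq0$,
\begin{equation}\label{mto}
\E\sum_{|u|=n}e^{V(u)}g(V(u))=\E(g(S_n)).
\end{equation}

By \eqref{as3}, $\E(\log_+A_1)=\E(W\log_+W)<\infty$. The law of large numbers
then gives $i^{-1}\log_+A_i\to0$ and $S_i/i\to m>0$ almost surely, so that
\begin{equation}\label{R}
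R:=\sum_{i\geq1}A_ie^{-S_i}<\infty\quad\text{a.s.}
\end{equation}

\subsection{An application of the local limit theorem}
Let $\|\cdot\|$ be the supremum norm on $\R$, and define
\[\gamma_n(x):=\frac{1}{\sqrt{2\pi n}\,\sigma}e^{-\frac{(x-nm)^2}{2\sigma^2n}},
\qquad
q_n(x):=e^x\E(Z_n([x,\infty)))=\E(e^{x-S_n}1_{\{S_n\geq x\}}).\]
For a non-lattice walk with mean $m$ and variance $\sigma^2\in(0,\infty)$,
Stone's local limit theorem \cite{stone} says that, for every $t>0$,
\begin{equation}\label{stone}
\varepsilon_n(t):=\sqrt n\,\sup_{x\in\R}|\bP(x\leq S_n<x+t)-t\gamma_n(x)|\to0
\quad\text{as }n\to\infty.
\end{equation}
The next lemma is the usual Bahadur--Rao estimate \cite{bahadur}, in the form we
need.

\begin{lemma}\label{lem:llt}
There is $K<\infty$ such that $\|q_n\|\leq K/\sqrt n$ for all $n\geq1$. For every
fixed $k\geq0$ and every finite measure $\mu$ on $\R$,
\[\lim_{n\to\infty}\sqrt n\,\sup_{x\in\R}
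\left|\int q_{n-k}(x-z)\,\mu(\dd z)-\mu(\R)\gamma_n(x)\right|=0.\]
\end{lemma}

\begin{proof}
Covering $[x,x+t)$ by unit intervals and using \eqref{stone} for $t=1$, we see
that $\varepsilon_n(t)/(1+t)$ is bounded in $n$ and $t$. As
$q_n(x)=\int_0^\infty e^{-t}\bP(x\leq S_n<x+t)\,\dd t$, dominated convergence
gives
\[\sqrt n\,\|q_n-\gamma_n\|\leq\int_0^\infty e^{-t}\varepsilon_n(t)\,\dd t\to0.\]
This proves the first claim. It also proves the second for $\mu=\delta_z$,
because $\sqrt n\,\|\gamma_{n-k}(\cdot-z)-\gamma_n\|\to0$. The general case
follows by dominated convergence in $z$.
\end{proof}

\section{Limit estimates for the number of ancestors}\label{sec:limit}
Set $f_n(x):=e^x\bP(M_n\geq x)$, so that $\int_\R f_n(x)\,\dd x=\E(e^{M_n})=c_n$.
This section is devoted to the following estimate.

\begin{proposition}\label{main}
The sequence $(c_n)$ is non-increasing with limit $C>0$, and
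\[\lim_{n\to\infty}\sqrt n\,\|f_n-C\gamma_n\|=0.\]
\end{proposition}

For $|v|\leq n$, let $M_n^v$ be the largest position of a descendant of $v$ in
generation $n$, a particle being its own descendant. For $0\leq k\leq n$, put
\[N_{k,n}(x):=\#\{|v|=n-k:\ M_n^v\geq x\},\qquad
f_{k,n}(x):=e^x\E(N_{k,n}(x)).\]
Every particle counted by $N_{k+1,n}(x)$ has a child counted by $N_{k,n}(x)$.
Hence
\begin{equation}\label{chain}
1\geq q_n=f_{0,n}\geq f_{1,n}\geq\dots\geq f_{n,n}=f_n.
\end{equation}

We compute $f_{k,n}$ in two ways. The branching property at time $n-k$ and
\eqref{mto} give
\begin{equation}\label{first}
f_{k,n}(x)=\E\sum_{|v|=n-k}e^{V(v)}f_k(x-V(v))=\E(f_k(x-S_{n-k})).
\end{equation}
Next, let $k\leq\ell\leq n$. By the branching property at time $n-\ell$,
$\E(N_{k,n}(x))$ is the integral of $z\mapsto\E(N_{k,\ell}(x-z))$ against the
intensity measure of $Z_{n-\ell}$. This measure gives mass $e^{-a}q_{n-\ell}(a)$
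to $[a,\infty)$, so by Fubini's theorem
\begin{equation}\label{second}
f_{k,n}(x)=\E\sum_{|v|=\ell-k}e^{M_\ell^v}q_{n-\ell}(x-M_\ell^v).
\end{equation}
For $\ell=k$ this reads $f_{k,n}(x)=\E(e^{M_k}q_{n-k}(x-M_k))$. The measure
$\mu(\dd z)=e^z\bP(M_k\in\dd z)$ has mass $c_k\leq1$, so Lemma \ref{lem:llt}
yields
\begin{equation}\label{fixedk}
\lim_{n\to\infty}\sqrt n\,\|f_{k,n}-c_k\gamma_n\|=0\quad\text{for each fixed }k.
\end{equation}
It remains to pass from fixed $k$ to $k=n$. The first lemma below takes us to
$n/2$, and the second takes us the rest of the way.

\begin{lemma}\label{lem:mass}
For $0\leq k\leq\ell<n$, we have $c_\ell\leq c_k$ and
\[\|f_{k,n}-f_{\ell,n}\|\leq\frac{K(c_k-c_\ell)}{\sqrt{n-\ell}}.\]
\end{lemma}

\begin{proof}
If generation $\ell$ is not empty, at least one particle $v$ of generation
$\ell-k$ has $M_\ell^v=M_\ell$. Let $\sum'$ denote the sum over $|v|=\ell-k$ with
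one such particle left out. By the branching property,
$\E\sum_{|v|=\ell-k}e^{M_\ell^v}=c_k$. Together with \eqref{second}, this gives
\[c_k-c_\ell=\E\sum\nolimits'e^{M_\ell^v},\qquad
f_{k,n}(x)-f_{\ell,n}(x)=\E\sum\nolimits'e^{M_\ell^v}q_{n-\ell}(x-M_\ell^v).\]
Both claims follow, since $0\leq q_{n-\ell}\leq K/\sqrt{n-\ell}$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $j\geq0$, the variable $R_j:=\sum_{i=1}^jA_ie^{S_{i-1}-S_j}$ is
stochastically dominated by $R$, and for all $\ell\geq0$ and $x\in\R$,
\begin{equation}\label{lower}
f_{\ell+j}(x)\geq\E\left(f_\ell(x-S_j)\exp(-e^{S_j-x}R_j)\right).
\end{equation}
\end{lemma}

\begin{proof}
Reversing the order of $(\xi_i,A_i)_{1\leq i\leq j}$ shows that $R_j$ has the law
of $\sum_{i=1}^jA_ie^{-S_i}\leq R$.

Given the first generation, the events $\{M_{\ell+1}^u\geq x\}$, $|u|=1$, are
independent, with probabilities $p_u=e^{V(u)-x}f_\ell(x-V(u))$. Their sum
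$t:=\sum_up_u$ is at most $We^{-x}$, because $f_\ell\leq1$. Therefore
\[1-\prod_{|u|=1}(1-p_u)\geq1-e^{-t}\geq te^{-t}\geq t\exp(-We^{-x}).\]
Multiply by $e^x$, take expectations and use \eqref{step} to get
\[f_{\ell+1}(x)\geq\E\left(f_\ell(x-\xi_1)\exp(-A_1e^{-x})\right).\]
Iterating $j$ times gives \eqref{lower}, since
$\sum_{i=1}^jA_ie^{-(x-S_{i-1})}=e^{S_j-x}R_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{lem:mass}, $(c_n)$ is non-increasing; call its limit $C$. Take
$\ell=0$ and $j=n$ in \eqref{lower} and integrate over $x$. As
$f_0(z)=e^z1_{\{z\leq0\}}$, we find
\[c_n\geq\E\int_{-\infty}^0e^z\exp(-e^{-z}R_n)\,\dd z
\geq\E\int_{-\infty}^0e^z\exp(-e^{-z}R)\,\dd z.\]
The last term is positive by \eqref{R}, so $C>0$.

Now let $j=\lfloor n/2\rfloor$ and $\ell=n-j$. For $x\geq3mn/4$, \eqref{first}
and \eqref{lower} give
\[0\leq f_{\ell,n}(x)-f_n(x)
\leq\|f_\ell\|\;\E\left(1-\exp(-e^{S_j-3mn/4}R_j)\right).\]
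Here $\|f_\ell\|\leq\|q_\ell\|\leq K\sqrt{2/n}$. The expectation tends to $0$,
because $S_j-3mn/4\to-\infty$ almost surely and $(R_j)$ is tight. For $x<3mn/4$,
\eqref{chain} gives $0\leq f_{\ell,n}(x)-f_n(x)\leq q_n(x)$, which is
$o(n^{-1/2})$ uniformly in such $x$ by \eqref{fixedk} with $k=0$. Hence
\begin{equation}\label{half}
\sqrt n\,\|f_n-f_{\ell,n}\|\to0.
\end{equation}
Finally, fix $k$ and write
\[f_n-C\gamma_n=(f_n-f_{\ell,n})+(f_{\ell,n}-f_{k,n})
+(f_{k,n}-c_k\gamma_n)+(c_k-C)\gamma_n.\]
Applying \eqref{half}, Lemma \ref{lem:mass} and \eqref{fixedk} to the first three
terms, we obtain
\[\limsup_{n\to\infty}\sqrt n\,\|f_n-C\gamma_n\|
\leq\left(\sqrt2K+\frac1{\sqrt{2\pi}\sigma}\right)(c_k-C).\]
The right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
We keep the normalization of Section \ref{sec:norm}, so that $C(\theta)=C$.

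\subsection{Proof of Theorem \ref{thmax}}
Take $x=nm+y$ in Proposition \ref{main}. Since $e^{y^2/(2\sigma^2n)}$ stays
bounded for $|y|\leq a_n$, we obtain \eqref{uniform}. The ratio in the last
assertion is $f_n(nm)/q_n(nm)$, which tends to $C$ by Proposition \ref{main} and
\eqref{fixedk} with $k=0$. We know that $C>0$. Under \eqref{as0}, the inequality
$e^{M_1}\leq W$ is strict with positive probability, so
$C\leq c_1<\E(W)=1$.\qed

\subsection{Identification of the constant}\label{sec:constant}
We now express $C$ through the backward point process of \cite{luo}, whose
Brownian counterpart is due to Berestycki, Brunet, Cortines and Mallein
\cite{berestycki}.

For each $i\geq1$, run independent branching random walks for $i-1$ generations
from the atoms of $B_i$, and let $Y_i$ be the point measure of the final
positions. The vectors $(\xi_i,A_i,B_i,Y_i)$, $i\geq1$, are taken independent.
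Writing $\tau_s$ for the translation of a point measure by $-s$, define
\[D_n:=\delta_0+\sum_{i=1}^n\tau_{S_i}Y_i\quad(0\leq n\leq\infty),\qquad
H(D):=\frac{1_{\{D((0,\infty))=0\}}}{D(\{0\})}.\]

\begin{lemma}\label{lem:backward}
The measure $D_\infty$ is almost surely finite on every half-line $[-L,\infty)$.
If $F(D)=\exp(-\int\phi\,\dd D)$, where $\phi\geq0$ is continuous with compact
support, then
\[\lim_{n\to\infty}\E(e^{M_n}F(\cE_n))=\E(H(D_\infty)F(D_\infty)).\]
\end{lemma}

\begin{proof}
Given $(\xi_i,A_i,B_i)_{i\geq1}$, the mean of $\int e^zD_\infty(\dd z)$ is
$1+\sum_ie^{-S_i}\int e^zB_i(\dd z)\leq1+R<\infty$. This proves the first claim,
and shows that almost surely $H(D_n)F(D_n)=H(D_\infty)F(D_\infty)$ for all large
$n$.

We next prove by induction the identity behind \cite[Lemma 2.3]{luo}: for
measurable $G\geq0$,
\begin{equation}\label{palm}
\E\sum_{|u|=n}e^{V(u)}G(V(u),\tau_{V(u)}Z_n)=\E(G(S_n,D_n)).
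\end{equation}
It is clear for $n=0$. For $n\geq1$ and $|v|=1$, let $Y^v$ be the point measure
of the particles of generation $n$ that do not descend from $v$. The subtree of
$v$, seen from $V(v)$, is a branching random walk independent of $(V(v),Y^v)$.
Applying the induction hypothesis to it turns the left-hand side of \eqref{palm}
into
\[\E\sum_{|v|=1}e^{V(v)}\widetilde G(V(v),Y^v),\quad\text{where }
\widetilde G(s,Y):=\E\left(G(S_{n-1}+s,\,D_{n-1}+\tau_{S_{n-1}+s}Y)\right).\]
By \eqref{step} this equals $\E(\widetilde G(\xi_n,Y_n))=\E(G(S_n,D_n))$, as
required.

Take $G(s,D)=H(D)F(D)$. The weights $H(\tau_{V(u)}Z_n)$ share a unit mass among
the particles located at $M_n$, so \eqref{palm} becomes
$\E(e^{M_n}F(\cE_n))=\E(H(D_n)F(D_n))$. Bounded convergence finishes the proof.
\end{proof}

With $\phi=0$ we obtain
\begin{equation}\label{explicit}
C(\theta)=\E\left(\frac{1_{\{D_\infty((0,\infty))=0\}}}{D_\infty(\{0\})}\right).
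\end{equation}
Undoing the normalization divides the atoms of $D_\infty$ by $\theta$, which
gives the process $D_\infty^\theta$ of \cite{luo} and does not change
$H(D_\infty)$. Thus \eqref{explicit} is the constant defined there.

\subsection{Proof of Theorem \ref{thext}}
Let $D(\theta)$ have the law of $D_\infty$ biased by $H(D_\infty)/C$. Let $F$ be
as in Lemma \ref{lem:backward}, with $\phi$ supported in $[-L,L]$. For $|v|=n-k$,
let $\cE_n^v$ be the point measure of the descendants of $v$ in generation $n$,
seen from $M_n^v$. Then
\begin{equation}\label{compare}
\Big|F(\cE_n)1_{\{M_n\geq x\}}-\sum_{|v|=n-k}F(\cE_n^v)1_{\{M_n^v\geq x\}}\Big|
\leq2\left(N_{k,n}(x-L)-1_{\{M_n\geq x-L\}}\right).
\end{equation}
To see this, write $N=N_{k,n}(x-L)$. If $N\leq1$, all particles in $[x-L,\infty)$
at time $n$ have the same ancestor in generation $n-k$, and both sides vanish. If
$N\geq2$, both terms on the left lie in $[0,N]$, and $N\leq2(N-1)$.

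Multiply \eqref{compare} by $e^x$ and take expectations, with $k$ fixed. By
\eqref{fixedk} and Proposition \ref{main}, the right-hand side gives, uniformly
in $x$,
\[2e^L(f_{k,n}-f_n)(x-L)=2e^L(c_k-C)\gamma_n(x-L)+o(n^{-1/2}).\]
By the computation leading to \eqref{second} and by Lemma \ref{lem:llt}, the sum
over $v$ gives, uniformly in $x$,
\[\E\left(e^{M_k}F(\cE_k)q_{n-k}(x-M_k)\right)
=\E(e^{M_k}F(\cE_k))\gamma_n(x)+o(n^{-1/2}).\]
Letting $n\to\infty$ and then $k\to\infty$, we deduce from Lemma
\ref{lem:backward} that
\[\lim_{n\to\infty}\sqrt n\,\sup_{x\in\R}
\left|e^x\E(F(\cE_n)1_{\{M_n\geq x\}})-C\,\E(F(D(\theta)))\gamma_n(x)\right|=0.\]
Take $x=nm+y$ with $y\geq0$ fixed, and divide by
$\bP(M_n\geq nm)\sim Ce^{-nm}\gamma_n(nm)$. This gives
\[\E\left(F(\cE_n)1_{\{M_n-nm\geq y\}}\,\middle|\,M_n\geq nm\right)
\to e^{-y}\,\E(F(D(\theta))).\]
Since Laplace functionals determine convergence in law of point processes, the
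same limit holds with $F$ replaced by the indicator of any continuity set for the
law of $D(\theta)$. As $y\geq0$ is arbitrary, the joint convergence follows.\qed

\end{document}
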